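# Affine group schemes generated by toroids. The non-smooth case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an affine group scheme of finite type over a field $k$ of characteristic $p>0$. We show that if $k$ is perfect, then the connected subgroups of multiplicative type of $G$ generate a normal subgroup, and the quotient of $G^\circ$ by this subgroup is unipotent. This fails over every imperfect field. Over every $k$, the subgroup generated by the Cartan subgroups need not be normal, and it can be proper in a connected group whose unipotent subgroups all have height at most one. These results answer five questions of Sercombe. The main step is a theorem on restricted Lie algebras over finite fields.

## 1. Introduction and preliminaries

Throughout, $k$ is a field of characteristic $p>0$. A *group* is an affine group scheme of finite type over $k$, and subgroups are closed subgroup schemes. No smoothness is assumed. We write $F\colon G\to G^{(1)}$ for the relative Frobenius morphism and $G_r$ for the $r$th Frobenius kernel. The group $G$ has *height* $\le r$ if $G=G_r$.

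Following Sercombe [Se], a *toroid* is a connected group of multiplicative type. A *Cartan subgroup* of $G$ is a connected nilpotent subgroup $C$ with $C=N_G(C)^\circ$. By [Se, Theorems 1.1 and 1.2], every toroid of $G$ lies in a maximal one, and the Cartan subgroups are exactly the groups $Z_G(T)^\circ$ with $T$ a maximal toroid.

Let $G_{\rm t}$ be the subgroup generated by all toroids of $G$, and $G_{\rm c}$ the subgroup generated by all Cartan subgroups. The introduction of [Se] poses the following questions. Since both subgroups lie in $G^\circ$, we state them for connected $G$.

* **(Q1)** Is $G_{\rm t}$ normal in $G$?
* **(Q2)** Is $G=G_{\rm t}$ when $G=[G,G]$?
* **(Q3)** Is $G=G_{\rm t}$ when $G$ has no nontrivial unipotent subgroups?
* **(Q4)** Is $G_{\rm c}$ normal in $G$?
* **(Q5)** Is $G=G_{\rm c}$ when all unipotent subgroups of $G$ have height $\le 1$?

We answer each of them over every field of characteristic $p$.

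**Theorem 1.1.** *Let $k$ be perfect and let $G$ be any group. Then $G_{\rm t}$ is normal in $G$, and $G^\circ/G_{\rm t}$ is the largest unipotent quotient of $G^\circ$. The formation of $G_{\rm t}$ commutes with every extension of $k$.*

**Theorem 1.2.** *Each of* (Q1), (Q2), (Q3) *has a positive answer for all connected groups over $k$ if and only if $k$ is perfect. Both* (Q4) *and* (Q5) *have a negative answer over every $k$.*

Theorem 1.1 rests on its case of height one, where no assumption on the field is needed.

**Theorem 1.3.** *Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over any field of characteristic $p$. The restricted subalgebra generated by the tori of $\mathfrak g$ is the smallest restricted ideal of $\mathfrak g$ with $p$-nilpotent quotient.*

For smooth connected groups the statement of Theorem 1.1 is known over all fields; see [CGP, Proposition A.2.11]. Without smoothness, Sercombe proved that $G_1\subset G_{\rm c}$, and that a connected group with a unique maximal toroid is nilpotent [Se, Theorems 1.8 and 1.9]. He conjectured positive answers to (Q4) and (Q5). Over infinite fields Theorem 1.3 follows from a short density argument, of the kind attributed to Premet in [Se] for Cartan subalgebras. Over finite fields density is not available, and a general restricted Lie algebra has no known supply of automorphisms to replace it.

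Two steps of our proof use devices from the classification of simple modular Lie algebras. In [PS], Premet and Strade move between tori by *toral switching*, which goes back to Winter [Wi] and Premet [P]. They assemble global information from *sections*, that is, from centralizers of subtori. Here switching deals with abelian ideals, and the sections impose a strong condition on the module $\mathfrak g/\mathfrak h$, where $\mathfrak h$ is generated by the tori. A highest weight argument then shows that tori act trivially on this module. A Frattini argument lifts toroids through the Frobenius morphism. The classification theorem itself is not used, and $p$ is arbitrary.

All Lie algebras and modules below are finite-dimensional. Lie algebras, subalgebras, ideals and modules are restricted, and *nil* means $p$-nilpotent. We use the following facts from [SF, Chapter 2].

* If $N\ge\dim\mathfrak g$, then $x^{[p]^N}$ is semisimple for all $x\in\mathfrak g$.
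* Over a perfect field there is a Jordan decomposition $x=x_s+x_n$.
* If $T$ is a torus and $V$ is a $T$-module, then $V=V^T\oplus TV$.

By Engel's theorem a nil algebra annihilates a nonzero vector in each nonzero module. In particular,

$$\text{a proper nil subalgebra is never self-normalizing.}\tag{1.1}$$

We also need four standard facts about groups.

* **(G1)** The functor ${\rm Lie}$ is an equivalence between groups of height $\le1$ and restricted Lie algebras. Toroids correspond to tori, and unipotent groups to nil algebras [DG, II, §7 and IV].
* **(G2)** A subgroup of $G$ containing every $G_r$ contains $G^\circ$ [Ja, I.7.17].
* **(G3)** A connected group is unipotent if and only if it has no nontrivial toroid [Se, Lemma 3.1]. Every homomorphism from a toroid to a unipotent group is trivial.
* **(G4)** If $S$ is a central toroid of $G$, then the preimage of a toroid of $G/S$ is a toroid [Mi, Theorem 15.39].

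## 2. Highest weight vectors

In this section $k$ is finite and $\mathfrak a$ is a Lie algebra over $k$. The first lemma is well known, and we include a proof for completeness.

**Lemma 2.1.** *If $\mathfrak a$ has no nonzero nil elements, then $\mathfrak a$ is a torus.*

*Proof.* All elements of $\mathfrak a$ are semisimple, so it suffices to show that $\mathfrak a$ is abelian. We use induction on $n=\dim\mathfrak a$. If the center $\mathfrak z$ is nonzero, then $\mathfrak a/\mathfrak z$ is abelian. Each ${\rm ad}\,x$ is then both semisimple and nilpotent, hence zero.

Suppose $\mathfrak z=0$ and $n>0$. For $x\ne0$ the centralizer $\mathfrak c(x)$ is a proper subalgebra, hence a torus, say of dimension $r$. Over $\bar k$ this torus contains an element $y$ such that $y,y^{[p]},\dots,y^{[p]^{r-1}}$ are linearly independent. That is an open condition on $y\in\mathfrak a\otimes\bar k$, and these elements commute with $y$. So ${\rm ad}\,y$ has rank $\le n-r$ for $y$ in a dense set, and therefore for all $y$. By symmetry, $r$ does not depend on $x$.

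The coefficient of $X^r$ in the characteristic polynomial of ${\rm ad}\,x$ is thus a form of degree $n-r$ on $\mathfrak a$ with no nontrivial zero. As $0<n-r<n$, this contradicts Chevalley's theorem. ∎

**Lemma 2.2.** *Suppose $\mathfrak a$ is not nil, and let $\mathfrak u$ be a maximal nil subalgebra. Then $N_{\mathfrak a}(\mathfrak u)=T\oplus\mathfrak u$ for a torus $T\neq0$.*

*Proof.* Put $\mathfrak b=N_{\mathfrak a}(\mathfrak u)$. The quotient $\mathfrak b/\mathfrak u$ is nonzero by (1.1). It has no nonzero nil elements by maximality of $\mathfrak u$, so it is a torus by Lemma 2.1.

Let $T$ be a maximal torus of $\mathfrak b$. As $\mathfrak b/\mathfrak u$ is abelian, $\mathfrak b=\mathfrak u+\mathfrak b^T$. For $x\in\mathfrak b^T$ we have $x_s\in T$ and $x_n\in\mathfrak u$. Hence $\mathfrak b=T\oplus\mathfrak u$. ∎

Call an $\mathfrak a$-module $V$ *balanced* if $V^{T'}=V^T$ for all tori $0\ne T'\subset T\subset\mathfrak a$. This property is inherited by subquotients of $V$ and by restrictions to subalgebras.

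**Lemma 2.3.** *Let $V\neq0$ be a balanced $\mathfrak a$-module. Let $\mathfrak u$ be a nil subalgebra and $T\ne0$ a torus normalizing $\mathfrak u$. If $T$ annihilates $V^{\mathfrak u}$, then $V^{\mathfrak a}\ne0$.*

*Proof.* We use induction on $\dim\mathfrak a$. Choose a nonzero $w\in V^{\mathfrak u}$ whose stabilizer $\mathfrak k=\{x\in\mathfrak a\mid xw=0\}$ has the largest possible dimension. Then $T+\mathfrak u\subset\mathfrak k$. Suppose that $\mathfrak k\ne\mathfrak a$.

(1) The subspace $Y=\mathfrak aw$ is a nonzero $\mathfrak k$-submodule of $V$, isomorphic to $\mathfrak a/\mathfrak k$. It is balanced, and $T$ annihilates $Y^{\mathfrak u}$. By induction $Y^{\mathfrak k}\ne0$. This says that $\mathfrak n=N_{\mathfrak a}(\mathfrak k)$ is strictly larger than $\mathfrak k$.

(2) Since $[T,\mathfrak n]\subset\mathfrak k$, we have $\mathfrak n=\mathfrak k+\mathfrak n^T$. If $x\in\mathfrak n^T$, then $T$ and $x_s$ generate a torus. As $V$ is balanced, $x_s$ annihilates $V^T$. So $\mathfrak n^T$ acts by nilpotent operators on the nonzero $\mathfrak n$-stable subspace $V^{\mathfrak k}\subset V^T$.

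By Engel's theorem some nonzero vector of $V^{\mathfrak k}$ is annihilated by $\mathfrak n$. This contradicts the choice of $w$. ∎

**Proposition 2.4.** *Let $V\ne0$ be a balanced $\mathfrak a$-module with $V^{\mathfrak a}=0$. Then some nonzero vector of $V$ has a nil stabilizer.*

*Proof.* The algebra $\mathfrak a$ is not nil, because $V^{\mathfrak a}=0$. Take $\mathfrak u$ and $T$ as in Lemma 2.2. By Lemma 2.3 there is a nonzero $v\in T\,V^{\mathfrak u}\subset V^{\mathfrak u}$. Let $\mathfrak k\supset\mathfrak u$ be its stabilizer.

If the torus $T\cap\mathfrak k$ were nonzero, we would have $v\in V^{T\cap\mathfrak k}=V^T$. This is impossible, as $V^T\cap TV=0$. Therefore
$$N_{\mathfrak k}(\mathfrak u)=(T\cap\mathfrak k)\oplus\mathfrak u=\mathfrak u,$$
and (1.1) gives $\mathfrak k=\mathfrak u$. ∎

## 3. Toral switching and generation by tori

In this section $k$ is arbitrary. We need toral switching only along abelian ideals, where it takes a simple form.

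**Lemma 3.1.** *Let $I$ be an abelian ideal of $\mathfrak g$ with zero $p$-map, $T$ a torus, and $a\in I$. Then $T_a=\{t+[t,a]\mid t\in T\}$ is a torus.*

*Proof.* The elements of $T_a$ commute by the Jacobi identity. Jacobson's formula gives
$$(t+[t,a])^{[p]}=t^{[p]}+({\rm ad}\,t)^{p-1}[t,a]=t^{[p]}+[t^{[p]},a].$$
So $T_a$ is a homomorphic image of $T$. ∎

**Theorem 3.2.** *Let $\mathfrak h$ be a subalgebra of $\mathfrak g$ which contains all tori of $\mathfrak g$. Then $[T,\mathfrak g]\subset\mathfrak h$ for every torus $T$.*

*Proof.* (1) Suppose $k$ is infinite. Let $t$ be semisimple, $y\in\mathfrak g$ and $N=\dim\mathfrak g$. The polynomial map
$$\lambda\mapsto(t+\lambda y)^{[p]^N}$$
takes its values in $\mathfrak h$, so all its coefficients lie in $\mathfrak h$. By Jacobson's formula the coefficient of $\lambda$ is $({\rm ad}\,t)^{p^N-1}y$. As ${\rm ad}\,t$ is semisimple, these elements fill out $[t,\mathfrak g]$.

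From now on $k$ is finite, and we use induction on $\dim\mathfrak g$. The hypothesis passes to subalgebras of $\mathfrak g$. By the Jordan decomposition it also passes to quotients.

(2) Suppose $\mathfrak g$ has a nonzero ideal $I$ which is either a central torus or abelian with zero $p$-map. In both cases $[T,I]\subset\mathfrak h$; in the second case this follows from Lemma 3.1. Induction gives $[T,\mathfrak g]\subset\mathfrak h+I$. Hence
$$[T,\mathfrak g]=[T,[T,\mathfrak g]]\subset\mathfrak h+[T,I]\subset\mathfrak h.$$

Such an $I$ exists whenever $\mathfrak g$ has a nonzero nil ideal. Indeed, the center $A$ of that ideal is a nonzero abelian nil ideal, and $A^{[p]}$ is central in $\mathfrak g$. If $A^{[p]}=0$, take $I=A$. Otherwise take $I=kz$, where $0\ne z\in A^{[p]}$ and $z^{[p]}=0$.

So we may assume that $\mathfrak g\neq0$ has no nonzero nil ideals and no nonzero central tori. Consider the $\mathfrak h$-module $V=\mathfrak g/\mathfrak h$.

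(3) *The module $V$ is balanced.* Let $0\ne T'\subset T$ be tori. The section $\mathfrak g^{T'}$ is a proper subalgebra containing $T$, and it maps onto $V^{T'}$. By induction $[T,\mathfrak g^{T'}]\subset\mathfrak h$. So $T$ annihilates $V^{T'}$.

(4) *Every nonzero $v\in V$ is annihilated by a nonzero torus.* Write $v=x+\mathfrak h$. Since $x_s\in\mathfrak h$, we may take $x$ to be nil. Let $\mathfrak u$ be a maximal nil subalgebra of $\mathfrak g$ containing $x$.

By Lemma 2.2, $\mathfrak b=N_{\mathfrak g}(\mathfrak u)$ contains a torus $T\neq 0$. We have $\mathfrak b\ne\mathfrak g$, because $\mathfrak u$ is not an ideal. Induction gives $[T,\mathfrak b]\subset\mathfrak h$, so $Tv=0$.

(5) Suppose some torus acts nontrivially on $V$. It acts semisimply, so it acts nontrivially on some composition factor $W$ of the $\mathfrak h$-module $V$. Then $W^{\mathfrak h}=0$, and $W$ is balanced by (3).

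By Proposition 2.4, some nonzero $w\in W$ has a nil stabilizer in $\mathfrak h$. Choose a vector of $V$ representing $w$. By (4) it is annihilated by a nonzero torus. This torus lies in $\mathfrak h$ and annihilates $w$, a contradiction. ∎

Define a descending chain of ideals by
$$\mathfrak g^0=\mathfrak g,\qquad \mathfrak g^{i+1}=[\mathfrak g,\mathfrak g^i]+{\rm span}\,\{x^{[p]}\mid x\in\mathfrak g^i\},$$
and let $\mathfrak g^\infty$ be its last term. The quotient $\mathfrak g/\mathfrak g^\infty$ is nil.

If $\mathfrak g$ itself is nil and $\mathfrak g^i\neq0$, then $\mathfrak g^i/[\mathfrak g,\mathfrak g^i]$ is a nonzero abelian algebra with nilpotent $p$-map. Hence $\mathfrak g^{i+1}\ne\mathfrak g^i$, and the chain reaches zero. It follows that, for any $\mathfrak g$, the ideal $\mathfrak g^\infty$ is the smallest one with nil quotient.

By Jacobson's formula, the same recursion produces $\mathfrak g^i\otimes R$ from $\mathfrak g\otimes R$ for every commutative $k$-algebra $R$. Therefore

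$$\mathfrak g^\infty\text{ is stable under the automorphism group scheme of }\mathfrak g.\tag{3.1}$$

*Proof of Theorem 1.3.* Let $\mathfrak h$ be the subalgebra generated by all tori. Tori vanish in nil quotients, so $\mathfrak h\subset\mathfrak g^\infty$. By Theorem 3.2, each ${\rm ad}\,x$ maps the generators of $\mathfrak h$ into $\mathfrak h$. Hence $\mathfrak h$ is an ideal. It contains $x^{[p]^N}$ for all $x\in\mathfrak g$, so $\mathfrak g/\mathfrak h$ is nil. Thus $\mathfrak h=\mathfrak g^\infty$. ∎

## 4. Lifting toroids

The next lemma is a Frattini argument. It depends on the fact that every first-order deformation of a torus is an infinitesimal switching.

**Lemma 4.1.** *Let $E$ be an infinitesimal group and $S\subset E$ a toroid of height $\le1$. If $F(E)\subset E^{(1)}$ centralizes $S^{(1)}$, then $E=E_1\,Z_E(S)$.*

*Proof.* We may assume that $k$ is algebraically closed. Put $\mathfrak e={\rm Lie}\,E$ and $\mathfrak s={\rm Lie}\,S$, and let $d=\dim\mathfrak e-\dim\mathfrak e^{\mathfrak s}$. Choose a basis $t_1,\dots,t_r$ of $\mathfrak s$ with $t_i^{[p]}=t_i$.

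Let $X\subset\mathfrak e^r$ be the scheme of tuples $(x_i)$ with $[x_i,x_j]=0$ and $x_i^{[p]}=x_i$. The group $E$ acts on $X$, and the stabilizer of the point $\tau=(t_i)$ is $Z=Z_E(S)$.

(1) A tangent vector $(y_i)$ to $X$ at $\tau$ satisfies
$$[t_i,y_j]=[t_j,y_i],\qquad ({\rm ad}\,t_i)^{p-1}y_i=y_i.$$
Decompose the $y_i$ into weight vectors for $\mathfrak s$. The second equation kills the components of weight zero. The first says that the components of a weight $\alpha\ne0$ are $\alpha(t_i)y_\alpha$ for a single $y_\alpha\in\mathfrak e_\alpha$. So the tangent space has dimension $\le d$.

Let $X_1\subset X$ be the subscheme defined by the $p$th powers of the functions vanishing at $\tau$. Then $X_1$ has length $\le p^d$.

(2) By hypothesis, the orbit map $g\mapsto{\rm Ad}(g)\tau$ becomes constant after composition with the Frobenius morphism of $\mathfrak e^r$. We therefore have closed immersions
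$$E_1/(E_1\cap Z)\hookrightarrow E/Z\hookrightarrow X_1.$$
The group $E_1\cap Z$ has height $\le1$ and Lie algebra $\mathfrak e^{\mathfrak s}$, so the first scheme has length $p^d$. By (1) both immersions are isomorphisms. Hence $E=E_1Z$. ∎

**Proposition 4.2.** *Let $k$ be perfect and let $\varphi\colon E\to M$ be a homomorphism from a group to a toroid. If $\varphi$ is trivial on every toroid of $E$, then it is trivial on $E^\circ$.*

*Proof.* By (G2) we may assume that $E$ is infinitesimal. Take a counterexample with $E$ of least order. Then $\varphi$ is trivial on every proper subgroup of $E$.

(1) Let $x\in\mathfrak e={\rm Lie}\,E$. The differential $d\varphi$ kills $x_s$ by hypothesis, and it kills $x_n$ because ${\rm Lie}\,M$ is a torus. So $E_1\subset\ker\varphi$.

The group $E/E_1$ has smaller order than $E$, so it contains a toroid on which $\varphi$ is nontrivial. The preimage of this toroid cannot be a proper subgroup of $E$. Thus $E/E_1\cong F(E)$ is itself a nontrivial toroid.

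(2) The Lie algebra of $F(E)$ is a nonzero torus in $\mathfrak e^{(1)}$. As $k$ is perfect, it has the form $\mathfrak s^{(1)}$ for a nonzero torus $\mathfrak s\subset\mathfrak e$. Let $S\subset E_1$ be the corresponding toroid.

The commutative group $F(E)$ contains $S^{(1)}$, so Lemma 4.1 gives $E=E_1Z_E(S)$. Hence $\varphi$ is nontrivial on $Z_E(S)$. This forces $Z_E(S)=E$.

(3) By hypothesis $S\subset\ker\varphi$. The group $E/S$ has smaller order than $E$, so it contains a toroid on which $\varphi$ is nontrivial. By (G4) the preimage of this toroid in $E$ is a toroid. This is a contradiction. ∎

## 5. Counterexamples

We first describe a construction used in two of the examples. Let $\mathcal G$ be a smooth matrix group defined over $\mathbb F_p$. We identify $\mathcal G^{(1)}$ with $\mathcal G$, so that $F$ raises matrix entries to the $p$th power. For a subspace $Y$ of matrices or vectors, $Y^{(1)}$ is then the $k$-span of the entrywise $p$th powers of the elements of $Y$.

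Given a subalgebra $\mathfrak m\subset{\rm Lie}\,\mathcal G$, let $H\subset\mathcal G_1$ be the corresponding group and put
$$G(\mathfrak m)=F^{-1}(H).$$
This is an infinitesimal group with Frobenius kernel $\mathcal G_1$, and $F$ maps it onto $H$.

For a subgroup $K\subset G(\mathfrak m)$ set $\mathfrak m(K)={\rm Lie}\,F(K)$. Then:

* $\mathfrak m(K)\subset\mathfrak m\cap({\rm Lie}\,K)^{(1)}$;
* if $K$ is normal, then $\mathfrak m(K)$ is an ideal of $\mathfrak m$;
* if $K$ is generated by subgroups $K_i$, then $\mathfrak m(K)$ is generated by the $\mathfrak m(K_i)$.

**Proposition 5.1.** *If $k$ is imperfect, then there is a connected group $G=[G,G]$ of height $2$ in which $G_{\rm t}$ is not normal. In particular, $G_{\rm t}\ne G$.*

*Proof.* Choose $\lambda\in k\setminus k^p$. Let $e_1,\dots,e_4$ be the standard basis of $V=k^4$ and $x_1,\dots,x_4$ the dual basis. Put $W=\ker(x_1+\lambda x_2)$.

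Take $\mathcal G={\rm SL}_4$. Let $\mathfrak m\cong\mathfrak{sl}(W)$ consist of the trace zero matrices which kill $e_1$ and have image in $W$, and put $G=G(\mathfrak m)$. The algebras $\mathfrak{sl}_4$ and $\mathfrak{sl}_3$ equal their derived algebras for every $p$. So $[G,G]$ contains $G_1$ and maps onto $H$. Thus $G=[G,G]$.

(1) Let $T\subset G$ be a toroid, and let $T'$ be the image of its $p$th power endomorphism. The space of linear forms fixed by $F(T)$ is $((V^*)^{T'})^{(1)}$, as one sees from the weight decomposition over $\bar k$. This space is therefore defined by linear equations with coefficients in $k^p$.

It contains $x_1+\lambda x_2$, which is fixed by $H$. Since $1$ and $\lambda$ are independent over $k^p$, it contains both $x_1$ and $x_2$. Consequently, every matrix in $\mathfrak m(G_{\rm t})$ has image in $ke_3+ke_4$.

(2) The group $G$ contains the toroid
$$\{{\rm diag}(1,1,\zeta,\zeta^{-1})\mid\zeta^{p^2}=1\}.$$
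So $t={\rm diag}(0,0,1,-1)$ lies in $\mathfrak m(G_{\rm t})$. Let $y\in\mathfrak m$ send $e_3$ to $e_2-\lambda e_1$ and kill the other $e_i$. Then $[y,t]=y$, and $y\notin\mathfrak m(G_{\rm t})$ by (1). Hence $\mathfrak m(G_{\rm t})$ is not an ideal of $\mathfrak m$. ∎

The next example is the classical nonsplit extension of $\alpha_p$ by $\mu_p$.

**Proposition 5.2.** *If $k$ is imperfect, then there is a connected group $G\ne G_{\rm t}$ with no nontrivial unipotent subgroups.*

*Proof.* Choose $\lambda\in k\setminus k^p$. Let $G$ be the group of height one whose Lie algebra is the abelian algebra $kx\oplus kt$ with $x^{[p]}=\lambda t$ and $t^{[p]}=t$. Then
$$(ax+bt)^{[p]}=(a^p\lambda+b^p)t,$$
which vanishes only for $a=b=0$. So there are no nonzero nil elements, and every torus lies in $kt$. ∎

**Proposition 5.3.** *Over every $k$ there is a connected group $G$ of height $2$ in which $G_{\rm c}$ is not normal.*

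*Proof.* Put $n=p+1$. Let $\mathcal G$ be the Weil restriction of ${\rm GL}_n$ from $k[\varepsilon]$ to $k$, where $\varepsilon^2=0$. Its Lie algebra is $\mathfrak g=\mathfrak{gl}_n\oplus\varepsilon\,\mathfrak{gl}_n$.

On a basis $e_0,\dots,e_p$ of $k^n$ define $se_i=ie_i$ and $xe_i=e_{i+1}$, where $e_{p+1}=0$. Then $[s,x]=x$, and $x^p$ is a nonzero nilpotent matrix commuting with $s$ and $x$. Hence
$$\mathfrak m={\rm span}\,\{x,\ x^p,\ \varepsilon s,\ \varepsilon x\}$$
is a nil subalgebra of $\mathfrak g$. Put $G=G(\mathfrak m)$. As $H$ is unipotent, all toroids of $G$ lie in $G_1$. So the maximal toroids of $G$ correspond to the maximal tori of $\mathfrak g$.

(1) Let $C$ be a Cartan subgroup of $G$. Then $({\rm Lie}\,C)^{(1)}$ is a nilpotent Lie algebra, and it is the centralizer of a torus in $\mathfrak g$.

Over $\bar k$ the weight spaces of this torus on $\bar k[\varepsilon]^n$ are free $\bar k[\varepsilon]$-modules. They have rank one, since the centralizer is nilpotent. So the centralizer is conjugate to the algebra of diagonal matrices over $\bar k[\varepsilon]$. Its nil elements therefore have the form $\varepsilon y$ with $y$ diagonalizable over $\bar k$.

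Thus each element of $\mathfrak m(C)$ is $\varepsilon y$ with $y=as+bx$ diagonalizable. By Jacobson's formula,
$$y^p-a^{p-1}y=b^px^p.$$
The left side is diagonalizable and the right side is nilpotent, so $b=0$. This shows that $\mathfrak m(G_{\rm c})\subset k\,\varepsilon s$.

(2) The diagonal matrices with entries in $k$ form a maximal torus of $\mathfrak g$. The corresponding Cartan subgroup contains $D\cap G$, where $D$ is the diagonal subgroup of $\mathcal G$. As $D$ is smooth, $F(D\cap G)=D\cap H$. So $\mathfrak m(G_{\rm c})=k\,\varepsilon s$. This is not an ideal of $\mathfrak m$, because $[x,\varepsilon s]=-\varepsilon x$. ∎

**Proposition 5.4.** *Over every $k$ there is a connected group $G\ne G_{\rm c}$ all of whose unipotent subgroups have height $\le1$.*

*Proof.* (1) Let $A$ be a supersingular elliptic curve over $\mathbb F_p$; one exists by [Wa, Theorem 4.1]. The group $A[p]$ is infinitesimal and unipotent of order $p^2$. Its only subgroup of order $p$ is its Frobenius kernel $A_1$, and $A[p]/A_1\cong\alpha_p$.

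Let $\Theta$ be the theta group of the line bundle $\mathcal O_A(p\cdot0)$, with scalars extended to $k$. By [Mu, §23] it is a central extension
$$1\to\mathbb G_m\to\Theta\to A[p]\to1$$
with nondegenerate commutator pairing. In particular, $\Theta$ is not commutative. Let $\theta\colon\Theta\to\alpha_p$ be the induced surjection.

A unipotent subgroup $U\subset\Theta$ meets $\mathbb G_m$ trivially, so it embeds in $A[p]$. It cannot map onto $A[p]$, for then $\Theta=\mathbb G_m\times U$ would be commutative. So $U$ embeds in $A_1$. Thus $U$ has height $\le1$ and lies in $\ker\theta$.

(2) Let $B=\alpha_{p^2}\rtimes\mu_p$, where $\mu_p$ acts by multiplication. Define $\beta\colon B\to\alpha_p$ by $\beta(a,\zeta)=a^p$. This is a surjective homomorphism with kernel $B_1$. Put
$$G=\{(b,g)\in B\times\Theta\mid\beta(b)=\theta(g)\}.$$
The group $G$ is connected. It has a surjection $\pi\colon G\to\alpha_p$ with kernel $B_1\times\ker\theta$.

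A unipotent subgroup of $G$ has a unipotent image $U$ in $\Theta$. By (1) it is contained in $B_1\times U$, and so it has height $\le1$.

(3) Let $T$ be a maximal toroid of $G$. By (G3) it lies in $B_1\times\ker\theta$. By maximality $T=T'\times T''$, where $T'$ is a maximal toroid of $B_1$. In particular, $T'\neq1$.

The algebra ${\rm Lie}\,B$ is two-dimensional and nonabelian, so ${\rm Lie}\,T'$ is a self-centralizing torus in it. Hence $Z_B(T')\cap\alpha_{p^2}$ has zero Lie algebra and is trivial. So $Z_B(T')$ embeds in $\mu_p$, and $\beta$ is trivial on it. It follows that $Z_G(T)\subset\ker\pi$. Therefore $G_{\rm c}\subset\ker\pi\ne G$. ∎

## 6. Generation results

*Proof of Theorem 1.1.* Let $N$ be the kernel of the action of $G$ on $G/G_{\rm t}$. This is the largest normal subgroup of $G$ contained in $G_{\rm t}$. Put $\bar G=G/N$, $\bar H=G_{\rm t}/N$ and $\bar{\mathfrak g}={\rm Lie}\,\bar G$. Then $\bar H$ contains no nontrivial normal subgroup of $\bar G$.

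(1) Let $M$ be a toroid of $\bar G$, and let $E$ be its preimage in $G$. Every toroid of $E$ lies in $G_{\rm t}$, so it has trivial image under
$$E\to M/(M\cap\bar H).$$
By Proposition 4.2 this homomorphism is trivial on $E^\circ$. Since $M$ is connected, $E^\circ$ maps onto $M$. Hence $M\subset\bar H$.

(2) By (1), ${\rm Lie}\,\bar H$ contains all tori of $\bar{\mathfrak g}$. By Theorem 1.3 it contains $\bar{\mathfrak g}^\infty$. The subgroup of height $\le 1$ corresponding to $\bar{\mathfrak g}^\infty$ is normal in $\bar G$ by (3.1), and it lies in $\bar H$. So it is trivial, and $\bar{\mathfrak g}$ is nil.

A nontrivial toroid has a nonzero torus as its Lie algebra, so $\bar G$ has no nontrivial toroids. Thus $\bar H=1$, that is, $G_{\rm t}=N$ is normal. By (G3) the group $G^\circ/G_{\rm t}=\bar G^\circ$ is unipotent. Also by (G3), $G_{\rm t}$ has trivial image in every unipotent quotient of $G^\circ$.

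(3) Let $K$ be an extension field of $k$. The group $(G_{\rm t})_K$ is generated by the toroids $T_K$ with $T$ a toroid of $G$, so it lies in $(G_K)_{\rm t}$. The reverse inclusion holds because $(G^\circ/G_{\rm t})_K$ is unipotent. ∎

**Corollary 6.1.** *Let $k$ be perfect and $G$ connected. If $G=[G,G]$, or if $G$ has no nontrivial unipotent subgroups, then $G=G_{\rm t}$.*

*Proof.* By Theorem 1.1 the quotient $U=G/G_{\rm t}$ is unipotent, hence nilpotent. If $G=[G,G]$, then $U=1$.

Now suppose that $G$ has no nontrivial unipotent subgroups and that $U\ne1$. By (G2) there is a largest $r\ge0$ with $G_r\subset G_{\rm t}$. The map $G/G_r\to U$ is nontrivial on the Frobenius kernel $G_{r+1}/G_r$. So it induces a nonzero homomorphism ${\rm Lie}(G/G_r)\to{\rm Lie}\,U$.

The algebra ${\rm Lie}(G/G_r)$ embeds in the $r$th Frobenius twist of ${\rm Lie}\,G$. The algebra ${\rm Lie}\,G$ has no nonzero nil elements, and since $k$ is perfect, neither has its twist. So all elements of ${\rm Lie}(G/G_r)$ are semisimple. They must then map to zero in the nil algebra ${\rm Lie}\,U$, a contradiction. ∎

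*Proof of Theorem 1.2.* If $k$ is perfect, then (Q1), (Q2) and (Q3) have positive answers by Theorem 1.1 and Corollary 6.1. If $k$ is imperfect, Proposition 5.1 gives a counterexample to (Q1) and (Q2), and Proposition 5.2 gives one to (Q3). Propositions 5.3 and 5.4 give counterexamples to (Q4) and (Q5) over every $k$. ∎

**Remark 6.1.** By Theorem 1.3 and (G1), the conclusion of Theorem 1.1 holds over every field for groups of height one. So the height in Proposition 5.1 is the least possible.
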